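# A short proof of the Li–Zhang $W^{2,p}$ estimate without the $W^{2,\varepsilon}$ estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhang proved interior $W^{2,p}$ estimates for $F(D^2u,x)=f$, for $n-\varepsilon_0<p<p_1$, when the frozen equations have only $W^{2,p_1}$ estimates. We give a short proof of their theorem in full. Lin's $W^{2,\varepsilon}$ estimate and its extension below the exponent $n$ are replaced by one volume count, based on Harnack's inequality and the pigeonhole principle.

## 1. Introduction

Let $n\ge2$. Let $F(M,x)$ be measurable in $x$, with $F(0,\cdot)\equiv0$, and suppose that for a.e. $x$,
$$\lambda\|N\|\le F(M+N,x)-F(M,x)\le\Lambda\|N\|\qquad(M,N\text{ symmetric},\ N\ge0).\tag{1}$$
Put
$$\beta(x,x_0)=\sup_{M\neq0}\frac{|F(M,x)-F(M,x_0)|}{\|M\|}.$$

Call $x_0$ *regular* if (1) holds at $x_0$ and $F(\cdot,x_0)$ has $W^{2,p_1}$ interior estimates with constant $c_e$. The latter means that for each $h_0\in C(\partial B_1)$, the equation $F(D^2h,x_0)=0$ has a $W^{2,p_1}$-viscosity solution $h\in W^{2,p_1}_{\rm loc}(B_1)\cap C(\overline B_1)$ with boundary values $h_0$ and
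$$\|h\|_{W^{2,p_1}(B_{1/2})}\le c_e\|h_0\|_{L^\infty(\partial B_1)}.$$
As in [LZ], $\varepsilon_0=\varepsilon_0(n,\lambda,\Lambda)\in(0,n/2]$ is the constant in Fok's maximum principle, recalled in Section 2.

**Theorem** ([LZ, Theorem 1.7]). *Let $n-\varepsilon_0<p_0<p<p_1<\infty$ and $1/p_1+1/p_2=1/p_0$. There are $\beta_0,C>0$, depending only on $n,\lambda,\Lambda,c_e,p,p_0,p_1$, with the following property. Suppose that a.e. point of $B_1$ is regular and that*
$$\Big(\frac1{|B_r|}\int_{B_r(x_0)}\beta(x,x_0)^{p_2}\,dx\Big)^{1/p_2}\le\beta_0\qquad\text{whenever }B_r(x_0)\subset B_1.$$
*If $f\in L^p(B_1)$ and $u$ is a $W^{2,p}$-viscosity solution of $F(D^2u,x)=f$ in $B_1$, then $u\in W^{2,p}(B_{1/2})$ and*
$$\|u\|_{W^{2,p}(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}\big).$$

### Previous results and proofs

Caffarelli [C], [CC, Chapter 7] proved the estimate for $p>n$ when the frozen equations have $C^{1,1}$ estimates. Escauriaza [E] reached exponents below $n$. Measurable data were treated in [CCKS] and [Sw]. Li and Zhang weakened $C^{1,1}$ to $W^{2,p_1}$. Their proof has four stages.

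1. Quote Lin's $W^{2,\varepsilon}$ estimate [L] in the form [CC, Lemma 7.8]. This is a power decay for the set where a supersolution has no tangent paraboloid of a given opening.
2. Extend it to right-hand sides in $L^{p_0}$. This uses an auxiliary Dirichlet problem for a Pucci operator, repeated applications of stage 1, and Harnack's inequality at contact points.
3. Compare with a frozen solution. This includes a paraboloid estimate for Sobolev functions, an extension of the frozen solution, and growth conditions outside the ball.
4. Iterate with the Calderón–Zygmund cube decomposition.

The shortest proof of stage 1 that I know is Mooney's [M]. It uses convex envelopes, inf-convolution, Alexandrov's theorem, the area formula and an induction on the opening. It treats zero right-hand side, so stage 2 remains. Wang [W] showed how Vitali's lemma can replace the cubes in arguments like stage 4.

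For the Laplacian there is a short proof by sharp maximal functions [LR]. It needs control of the oscillation of the Hessians of homogeneous solutions, which is not assumed here.

### What is new

**Stages 1 and 2 are not needed.** No power decay is required. It is enough that a uniformly small solution has small second differences outside a small set (Lemma 1).

The new ingredient is a direct proof of this fact. At points where a function has a tangent paraboloid of opening $t/N$, the map from contact points to vertices of paraboloids of opening $t$ is almost an isometry. By pigeonhole, for some $t$ nearly all contact points are of this kind. A single count therefore shows that the contact set fills *almost all* of the ball. The usual count gives only a fixed fraction and must be iterated. Our count treats $p_0<n$ and $p_0\ge n$ together, and of the tools listed above for stages 1 and 2 it keeps only Harnack's inequality.

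The remaining steps follow Caffarelli's perturbation strategy. They become short because we measure second derivatives by local affine approximation, as in [DS]. The paraboloid estimate for Sobolev functions is then just the Sobolev–Poincaré inequality, and the extension and growth conditions of stage 3 disappear.

The vertex map comes from Cabré [Cb] and Savin [Sa], and contact sets of two openings are also compared in [M]. Harnack's inequality at contact points is used in [LZ, Lemma 3.2], following [E]. The final covering is of the type used in [W] and [AM]. No lemma of [LZ] is used.

## 2. Tools

Write $q=p_0$, so $q>n/2$. Constants $C$ depend only on the data listed in the theorem.

### Real analysis

Set
$$[g]_{x,r}=r^{-n/q}\|g\|_{L^q(B_r(x))},\qquad g^*(x)=\sup_{r>0}\,[g]_{x,r}.$$
The Hardy–Littlewood theorem gives $\|g^*\|_{L^m}\le C_m\|g\|_{L^m}$ for $m>q$. We also use Vitali's $5r$-covering lemma, and the fact that an $L$-Lipschitz map between subsets of $\mathbb R^n$ multiplies outer measure by at most $L^n$.

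Define
$$E_v(x,r)=r^{-2}\min_{\ell\text{ affine}}\ \sup_{B_r(x)}|v-\ell|,\qquad \Theta v(x)=\sup_{0<r<1}E_v(x,r).$$
The operator $\Theta$ is subadditive. Since $r^2E_v(x,r)$ increases with the ball, $\Theta v$ is lower semicontinuous, and
$$E_v(z,r)\le4E_v(x,2r)\qquad\text{if }|x-z|\le r.\tag{2}$$
As $q>n/2$, the Sobolev–Poincaré inequality gives
$$E_v(x,r)\le C[D^2v]_{x,r}\qquad\text{for }v\in W^{2,q}(B_r(x)).\tag{3}$$

### Viscosity solutions

A continuous $u$ is a *$W^{2,m}$-viscosity subsolution* of $F(D^2u,x)=f$ if $u-\phi$ has no local maximum in an open set on which $\phi\in W^{2,m}_{\rm loc}$ and $F(D^2\phi,x)\le f-\epsilon$ a.e., for some $\epsilon>0$. Supersolutions are defined symmetrically. A solution belonging to $W^{2,m}_{\rm loc}$ satisfies the equation a.e. [CCKS, §3].

Let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda/n,\Lambda$. By (1),
$$\mathcal M^-(N)\le F(M+N,x)-F(M,x)\le\mathcal M^+(N)$$
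for all symmetric $M,N$. For $g\ge0$, write $w\in S(g)$ if $\mathcal M^+(D^2w)\ge-g$ and $\mathcal M^-(D^2w)\le g$ in the $W^{2,q}$-viscosity sense.

We quote two estimates [F, Theorems 3.1, 5.20 and 5.21].

**(MP) Maximum principle.** Let $m>n-\varepsilon_0$ and $0\le g\in L^m(B_r)$. If $w\in C(\overline B_r)$ satisfies $\mathcal M^+(D^2w)\ge-g$ in the $W^{2,m}$-viscosity sense, then
$$\sup_{B_r}w\le\sup_{\partial B_r}w+C_m r^{2-n/m}\|g\|_{L^m(B_r)}.$$

**(H) Harnack's inequality.** If $0\le w\in S(g)$ in $B_{2r}(x)$, then
$$\sup_{B_r(x)}w\le C\big(\inf_{B_r(x)}w+r^2[g]_{x,2r}\big).$$
Consequently, for some $\alpha\in(0,1)$ depending only on the data, every $w\in S(g)$ in $B_2$ satisfies
$$\|w\|_{C^\alpha(\overline B_1)}\le C\big(\|w\|_{L^\infty(B_2)}+\|g\|_{L^q(B_2)}\big).$$

Both are also inputs of [LZ]. Their standard proofs for measurable data rest on the basic theory of Pucci equations, including strong solvability. We do not reprove that theory, and we use it only through (MP) and (H).

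*Changing the test class.* If $m>q$ and $g\in L^m_{\rm loc}$, then a Pucci inequality that holds in the $W^{2,m}$ sense also holds in the $W^{2,q}$ sense. We include the proof of this standard fact.

If it failed for $\mathcal M^+(D^2w)\ge-g$, then after adding a small quadratic we would have $\phi\in W^{2,q}$ with $\mathcal M^+(D^2\phi)\le-g$ near a strict local maximum of $w-\phi$. By convexity, the mollifications satisfy $\mathcal M^+(D^2\phi_k)\le-g_k$. So $\mathcal M^+(D^2(w-\phi_k))\ge-|g-g_k|$ in the $W^{2,m}$ sense. Applying (MP) on a small ball and letting $k\to\infty$ contradicts strictness. For supersolutions, consider $-w$.

Now let $u$ be a $W^{2,m}$-viscosity solution of $F(D^2u,x)=f\in L^m_{\rm loc}$, with $m\ge q$, and let $h\in W^{2,m}_{\rm loc}$. Adding $h$ to the test functions gives
$$u-h\in S\big(|f-F(D^2h,\cdot)|\big).\tag{4}$$

## 3. Small solutions

**Lemma 1.** *For every $\epsilon>0$ there is $\eta>0$, depending only on $\epsilon,n,\lambda,\Lambda,q$, such that if*
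$$w\in S(g)\ \text{ and }\ |w|\le\eta\ \text{ in }B_9,\qquad\|g\|_{L^q(B_9)}\le\eta,$$
*then $|B_1\cap\{\Theta w>1\}|\le\epsilon$.*

**Proof.** Let $N\ge3$ be a large integer and put $\eta=N^{-N-2}$. The constants $C$ below do not depend on $N$. Extend $g$ by zero outside $B_9$.

For $t>0$, call $(x,\xi)\in\overline B_1\times\mathbb R^n$ a *$t$-contact*, with *vertex* $x+\xi/t$, if
$$w(z)\ge w(x)+\xi\cdot(z-x)-\tfrac t2|z-x|^2\qquad\text{for all }z\in B_9.\tag{5}$$
Let $G_t$ be the set of points $x$ that occur in a $t$-contact. These sets are compact and increase with $t$.

*Step 1: Harnack's inequality at a contact.* Let $(x,\xi)$ be a $t$-contact and put $\ell(z)=w(x)+\xi\cdot(z-x)$. The difference of the two sides of (5) is nonnegative, vanishes at $x$, and belongs to $S(g+n\Lambda t)$. By (H),
$$|w-\ell|\le Cr^2\big(t+[g]_{x,4r}\big)\quad\text{on }\overline B_{2r}(x),\qquad0<r\le2.\tag{6}$$
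If $(x',\xi')$ is another $t$-contact with $|x'-x|\le r$, then (5) at $x'$ gives, for $|e|=r$,
$$(\xi'-\xi)\cdot e\le(w-\ell)(x'+e)-(w-\ell)(x')+\tfrac t2r^2.$$
Hence
$$|\xi'-\xi|\le Cr\big(t+[g]_{x,4r}\big)\qquad\text{if }|x'-x|\le r\le2.\tag{7}$$

*Step 2: choice of the opening.* The $N$ sets $G_t\setminus G_{t/N}$, for $t=1,N^{-1},\dots,N^{1-N}$, are disjoint. So we can fix one such $t$, and $s=t/N$, with
$$|G_t\setminus G_s|\le|B_1|/N.$$
Note that $\eta/t\le\eta/s\le N^{-2}$.

Every $y\in B_{1-2/N}$ is the vertex of a $t$-contact. Indeed, $w(z)+\frac t2|z-y|^2$ is at most $\eta$ at $z=y$ and exceeds $\eta$ when $|z-y|>2/N$. It therefore attains its minimum over $B_9$ at some $x\in B_1$, and $(x,t(y-x))$ is a $t$-contact.

*Step 3: counting vertices.* Let $Z$ be the open set $\{g^*>s\}$. By (7), each $x\in G_t\setminus Z$ has a unique slope $\xi(x)$, and $\xi$ is $Ct$-Lipschitz on $G_t\setminus Z$. An $s$-contact is also a $t$-contact, so (7) with $s$ in place of $t$ shows that the same map $\xi$ is $Cs$-Lipschitz on $G_s\setminus Z$. We split the $t$-contacts into three classes.

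(a) *Contacts with $x\in G_s\setminus Z$.* The map $x\mapsto x+\xi(x)/t$ is $(1+C/N)$-Lipschitz on this set. So these vertices have measure at most $(1+C/N)^n|G_s\setminus Z|$.

(b) *Contacts with $x\in(G_t\setminus G_s)\setminus Z$.* The same map is $C$-Lipschitz on this set. So these vertices have measure at most $C/N$.

(c) *Contacts with $x\in G_t\cap Z$.* The function $r\mapsto[g]_{x,r}$ is continuous, exceeds $s$ somewhere, and tends to $0$ at infinity. Let $r_x$ be the largest radius at which it equals $s$. Then $r_x^n\le(\eta/s)^q\le N^{-n}$, so $5r_x\le2$.

By Vitali's lemma, choose disjoint balls $B_{r_j}(x_j)$ among the $B_{r_x}(x)$ such that the balls $B_{5r_j}(x_j)$ cover $G_t\cap Z$. Since $[g]_{x_j,20r_j}\le s\le t$, inequality (7) puts the vertices of all $t$-contacts in $B_{5r_j}(x_j)$ into one ball of radius $Cr_j$. So the vertices in this class have measure at most
$$C\sum_jr_j^n=Cs^{-q}\sum_j\int_{B_{r_j}(x_j)}g^q\le C(\eta/s)^q\le C/N.$$

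Adding the three bounds gives
$$(1-2/N)^n|B_1|\le(1+C/N)^n|G_s\setminus Z|+C/N.$$
Thus $G_s\setminus Z$ fills $B_1$ up to measure $C/N$. On this set, (6) with $s$ in place of $t$ gives $\Theta w\le Cs\le C/N$. Choose $N$ so that $C/N\le\min(1,\epsilon)$. ∎

## 4. Comparison with the frozen equation

**Lemma 2.** *For every $K\ge2$ there is $\delta\in(0,1)$, depending only on $K$ and the data, with the following property. Let $u$ be a $W^{2,p}$-viscosity solution of $F(D^2u,x)=f\in L^p(B_{20})$ in $B_{20}$. Suppose that $0$ is regular and*
$$|u|\le1,\qquad\|f\|_{L^q(B_{20})}\le\delta,\qquad\|\beta(\cdot,0)\|_{L^{p_2}(B_{20})}\le\delta.$$
*Then $|B_1\cap\{\Theta u>K\}|\le CK^{-p_1}$, with $C$ independent of $K$.*

**Proof.** By regularity of $0$ and scaling, there is a solution $h\in W^{2,p_1}_{\rm loc}(B_{10})\cap C(\overline B_{10})$ of $F(D^2h,0)=0$ with $h=u$ on $\partial B_{10}$ and $\|D^2h\|_{L^{p_1}(B_5)}\le C$. By (4) and (MP), $h\in S(0)$ and $|h|\le1$.

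On any ball compactly contained in $B_{10}$, the hypothesis supplies a solution with boundary values $h$. It equals $h$, again by (4) and (MP). So the interior estimate applies to $h$ on every such ball, and a finite covering gives
$$\|D^2h\|_{L^{p_1}(B_{10-\rho})}\le C_\rho\qquad(0<\rho<1).$$
By (4) and Hölder's inequality, $w=u-h$ satisfies
$$w\in S(g),\qquad g=|f|+\beta(\cdot,0)\|D^2h\|,\qquad\|g\|_{L^q(B_{10-\rho})}\le C_\rho\delta.\tag{8}$$

Next we bound $w$ on $\partial B_{10-\rho}$. By (4) and (H), $\|u\|_{C^\alpha(\overline B_{10})}\le C$. For $x,z\in\partial B_{10}$ we have $|x-z|^2=2z\cdot(z-x)$, and therefore
$$|h(x)-u(z)|\le C|x-z|^\alpha\le C\rho^{\alpha/2}\Big(1+\frac{2z\cdot(z-x)}{\rho}\Big).$$
The last expression is affine in $x$. By (MP) it bounds $|h(x)-u(z)|$ throughout $B_{10}$. Taking $x=(1-\rho/10)z$, and using the Hölder bound for $u$ once more, gives $|w|\le C\rho^{\alpha/2}$ on $\partial B_{10-\rho}$. Then (8) and (MP) give
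$$|w|\le C\rho^{\alpha/2}+C_\rho\delta\qquad\text{in }B_{10-\rho}\supset B_9.$$

Choose first $\rho$ and then $\delta$ so small that Lemma 1 applies to $w$ with $\epsilon=K^{-p_1}$. By (3), $\Theta h\le C(\mathbf 1_{B_2}\|D^2h\|)^*$ in $B_1$, so $\|\Theta h\|_{L^{p_1}(B_1)}\le C$. By subadditivity and Chebyshev's inequality,
$$|B_1\cap\{\Theta u>K\}|\le|B_1\cap\{\Theta w>1\}|+|B_1\cap\{\Theta h>K/2\}|\le CK^{-p_1}.\qquad∎$$

## 5. Proof of the theorem

Let $K\ge2$, to be fixed below. Take $\delta$ from Lemma 2 and set $\beta_0=\delta|B_{20}|^{-1/p_2}$. Redefine $u$ and $f$ to be zero outside $B_{3/4}$, and put
$$A=\sup|u|,\qquad\mu(t)=|B_{1/2}\cap\{\Theta u>t\}|.$$
We claim that, with $C$ independent of $K$,
$$\mu(400Kt)\le CK^{-p_1}\mu(t/4)+|\{f^*>\delta t\}|\qquad\text{for }t>400^2A.\tag{9}$$

*Proof of (9).* Let $D$ be the set of regular points $x\in B_{1/2}$ with $\Theta u(x)>400Kt$ and $f^*(x)\le\delta t$. It suffices to show $|D|\le CK^{-p_1}\mu(t/4)$.

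Fix $x\in D$. Since $E_u(x,r)\le Ar^{-2}$, the nonempty set of radii with $E_u(x,r)>t$ lies in $(0,1/400)$. Choose $r_x$ in this set larger than half its supremum. Then $E_u(x,r)\le t$ for all $r\ge2r_x$. Put $R=5r_x$. By (2),
$$B_{r_x}(x)\subset\{\Theta u>t/4\}\tag{10}$$
and
$$E_u(z,r)\le4t\qquad\text{for }z\in B_R(x),\ r\ge R.\tag{11}$$

We have $B_{20R}(x)\subset B_{3/4}$ and $E_u(x,20R)\le t$. So for a suitable affine $\ell$, the function
$$\tilde u(y)=\frac{(u-\ell)(x+Ry)}{400tR^2}$$
satisfies $|\tilde u|\le1$ in $B_{20}$. It solves $\tilde F(D^2\tilde u,y)=\tilde f$ there, where
$$\tilde F(M,y)=\frac{F(400tM,x+Ry)}{400t},\qquad\tilde f(y)=\frac{f(x+Ry)}{400t}.$$

The operator $\tilde F$ satisfies (1), and $0$ is regular for it with the same $c_e$. Its oscillation $\tilde\beta(y,0)=\beta(x+Ry,x)$ has $L^{p_2}(B_{20})$ norm at most $\delta$. Since $n/q<2$,
$$\|\tilde f\|_{L^q(B_{20})}=\frac{20^{n/q}[f]_{x,20R}}{400t}\le\delta.$$
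Thus Lemma 2 applies to $\tilde u$. Because $E_u(x+Ry,Rr)=400t\,E_{\tilde u}(y,r)$, it controls the radii below $R$, while (11) controls the others. We obtain
$$|B_{5r_x}(x)\cap\{\Theta u>400Kt\}|\le CK^{-p_1}r_x^n.$$

By Vitali's lemma, choose disjoint balls $B_{r_j}(x_j)$ among the $B_{r_x}(x)$ whose fivefold dilates cover $D$. Each $B_{r_j}(x_j)\cap B_{1/2}$ contains a ball of radius $r_j/2$. Using (10),
$$|D|\le CK^{-p_1}\sum_jr_j^n\le CK^{-p_1}\sum_j|B_{r_j}(x_j)\cap B_{1/2}|\le CK^{-p_1}\mu(t/4).$$
This proves (9).

*Integration.* The function $I(T)=\int_0^Tpt^{p-1}\mu(t)\,dt$ is finite and nondecreasing. Multiply (9) by $pt^{p-1}$ and integrate over $(0,T)$, using $\mu\le|B_{1/2}|$ for $t\le400^2A$. This gives
$$(400K)^{-p}I(400KT)\le C_1K^{-p_1}I(T/4)+\delta^{-p}\|f^*\|_{L^p}^p+CA^p,$$
with $C_1$ independent of $K$.

Since $p<p_1$, we can fix $K$ so that $C_1K^{-p_1}\le\frac12(400K)^{-p}$. This also fixes $\delta$ and $\beta_0$. Absorb the first term on the right and let $T\to\infty$. Since $p>q$, the maximal theorem gives
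$$\|\Theta u\|_{L^p(B_{1/2})}\le C\big(A+\|f\|_{L^p}\big).\tag{12}$$

*Conclusion.* Let $\zeta_r$ be a standard mollifier supported in $B_r$, with $r<1/4$. For every affine $\ell$ we have $D^2(u*\zeta_r)=(u-\ell)*D^2\zeta_r$. Hence
$$\|D^2(u*\zeta_r)(x)\|\le CE_u(x,r)\le C\,\Theta u(x).$$
Also $|u*\zeta_r|\le A$. By (12) and the interpolation inequality for the gradient, the functions $u*\zeta_r$ are bounded in $W^{2,p}(B_{1/2})$ by $C(A+\|f\|_{L^p})$. They converge uniformly to $u$ on $B_{1/2}$ as $r\to0$. As $p>1$, weak compactness shows that $u\in W^{2,p}(B_{1/2})$, with the same bound. ∎

## References

[AM] E. Acerbi, G. Mingione, Gradient estimates for a class of parabolic systems, *Duke Math. J.* 136 (2007), 285–320.

[Cb] X. Cabré, Nondivergent elliptic equations on manifolds with nonnegative curvature, *Comm. Pure Appl. Math.* 50 (1997), 623–665.

[C] L. Caffarelli, Interior a priori estimates for solutions of fully nonlinear equations, *Ann. of Math.* 130 (1989), 189–213.

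[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[CCKS] L. Caffarelli, M. Crandall, M. Kocan, A. Święch, On viscosity solutions of fully nonlinear equations with measurable ingredients, *Comm. Pure Appl. Math.* 49 (1996), 365–397.

[DS] R. DeVore, R. Sharpley, Maximal functions measuring smoothness, *Mem. Amer. Math. Soc.* 47 (1984), no. 293.

[E] L. Escauriaza, $W^{2,n}$ a priori estimates for solutions to fully nonlinear equations, *Indiana Univ. Math. J.* 42 (1993), 413–423.

[F] P.-K. Fok, *Some maximum principles and continuity estimates for fully nonlinear elliptic equations of second order*, Ph.D. thesis, University of California, Santa Barbara, 1996.

[L] F.-H. Lin, Second derivative $L^p$-estimates for elliptic equations of nondivergent type, *Proc. Amer. Math. Soc.* 96 (1986), 447–451.

[LR] J. Lewenstein-Sanpera, X. Ros-Oton, $L^p$ estimates for the Laplacian via blow-up, arXiv:2407.05882.

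[LZ] D. Li, K. Zhang, $W^{2,p}$ interior estimates of fully nonlinear elliptic equations, arXiv:1901.06063.

[M] C. Mooney, A proof of the Krylov–Safonov theorem without localization, arXiv:1811.04914.

[Sa] O. Savin, Small perturbation solutions for elliptic equations, *Comm. Partial Differential Equations* 32 (2007), 557–578.

[Sw] A. Święch, $W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations, *Adv. Differential Equations* 2 (1997), 1005–1027.

[W] L. Wang, A geometric approach to the Calderón–Zygmund estimates, *Acta Math. Sin. (Engl. Ser.)* 19 (2003), 381–396.
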